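\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\I}{\mathbf{I}}

\title{Wilf Equivalence in Inversion Sequences:\\ Length Four and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong and Li classified the patterns of length four in inversion sequences up to Wilf equivalence, apart from their conjecture that $3012\equiv 3201$. We prove this conjecture, so that there are exactly $64$ classes, and we extend all the equivalences of length four to families of arbitrary length. We then prove a converse for patterns of every length with distinct entries: our families give all the Wilf equivalences that preserve the multiset of entries and the left-to-right maxima.
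\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A basic problem in pattern avoidance is to decide when two patterns are avoided by equally many objects of each size. For permutations, the known infinite families of such \emph{Wilf equivalences} are due to Backelin, West, and Xin \cite{BWX} and to Stankova and West \cite{SW}. We study the problem for \emph{inversion sequences}, the integer sequences $e_1\cdots e_n$ with $0\le e_i<i$.

Mansour and Shattuck \cite{MS} in 2015 and Corteel, Martinez, Savage, and Weselcouch \cite{CMSW} in 2016 treated single patterns of length three. Yan and Lin \cite{YL} classified pairs of such patterns, and Callan, Jel\'inek, and Mansour \cite{CJM} studied triples. Hong and Li \cite{HL} took up length four in 2021. They proved a list of equivalences and excluded all others by computer, with one exception: they conjectured that $3012\equiv3201$, and checked this for $n\le12$. Their other conjecture, on the enumeration of $0021$-avoiders, was proved by Chern, Fu, and Lin \cite{CFL} and by Mansour \cite{Man}. In 2026 Testart \cite{Tes} still described the classification as almost complete.

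Our first result completes it.
\begin{equation}\label{eq:list}
\begin{gathered}
3012\equiv3201\equiv3210,\qquad 1011\equiv1101\equiv1110,\qquad 2011\equiv2101\equiv2110,\\
0212\equiv0221,\quad 0312\equiv0321,\quad 1012\equiv1102,\quad 2201\equiv2210,\quad 2301\equiv2310.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:four}
The $75$ patterns of length four form exactly $64$ Wilf classes. The classes with more than one member are those in \eqref{eq:list}.
\end{theorem}

All of these equivalences are instances of four rules that hold at every length. Write $\iota_k=01\cdots(k-1)$ and $\delta_k=(k-1)\cdots10$, let $1^a$ denote $a$ ones, and let $\oplus$ and $\ominus$ be the direct and skew sums. Call a Wilf equivalence \emph{fine} if it can be realized by bijections that preserve the multiset of entries as well as the positions and values of the strict left-to-right maxima.

\begin{theorem}\label{thm:families}
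Let $\rho$ be any pattern, let $k\ge1$, and let $a,b,a',b'\ge0$ satisfy $a+b=a'+b'\ge1$. The following Wilf equivalences hold, and all are fine.
\begin{enumerate}
\item[(a)] $\rho\ominus\iota_k\equiv\rho\ominus\delta_k$.
\item[(b)] $\rho\ominus 1^a01^b\equiv\rho\ominus 1^{a'}01^{b'}$.
\item[(c)] $1^a01^b\oplus\rho\equiv 1^{a'}01^{b'}\oplus\rho$ if $a,a'\ge1$. Here $\rho$ may also be empty.
\item[(d)] $0\oplus\alpha\equiv0\oplus\beta$ whenever $\alpha\equiv\beta$ is an instance of \textup{(a)}, \textup{(b)}, or \textup{(c)}.
\end{enumerate}
\end{theorem}

Hong and Li proved (b) when $\rho$ is constant or equals $01$, and (c) when $\rho$ is constant or empty. The reduction behind (d) is also theirs. For general $\rho$ we use the decomposition of Babson and West \cite{BW} and of \cite{BWX}, which Jel\'inek and Mansour \cite{JM} adapted to words. Part (a), and with it the conjecture, follows quickly from this decomposition and a theorem of Krattenthaler \cite{Kra}.

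The larger part of the paper concerns the converse, where no finite computation can suffice.

\begin{theorem}\label{thm:converse}
Two patterns of length at least two with distinct entries are finely Wilf equivalent if and only if they are joined by a chain of the equivalences in Theorem~\ref{thm:families}\textup{(a)} and their versions in \textup{(d)}. The number of fine classes of such patterns of length $d$ is therefore
\[ d!-\sum_{r=1}^{d-2}r!-\sum_{r=1}^{d-3}r!. \]
\end{theorem}

The same proof determines shape-Wilf-equivalence for words on all permutation patterns (Corollary~\ref{cor:shape}). Guo, Krattenthaler, and Zhang \cite{GKZ} had shown that the Stankova--West equivalence fails in that setting. We show that the Backelin--West--Xin equivalences are the only ones that hold.

We do not prove a converse for ordinary Wilf equivalence beyond length four, nor one for longer patterns with repeated entries. The inequivalences in Theorem~\ref{thm:four} are taken from the computer search in \cite{HL}, and nothing else in the paper relies on a computer.

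Section~\ref{sec:prelim} fixes notation and states the theorem of Krattenthaler. Section~\ref{sec:equiv} proves Theorems~\ref{thm:four} and~\ref{thm:families}, and Section~\ref{sec:converse} proves Theorem~\ref{thm:converse}.

\section{Preliminaries}\label{sec:prelim}

We write $[a,b]=\{a,\dots,b\}$. A \emph{word} is a finite sequence of nonnegative integers. A \emph{pattern} is a nonempty word whose set of letters is $[0,d-1]$ for some $d$, and a \emph{permutation} is a pattern with no repeated letter. An \emph{occurrence} of a pattern $\pi$ in a word is a subsequence order isomorphic to $\pi$. A word \emph{avoids} $\pi$ if it has no occurrence of $\pi$. Two patterns are \emph{Wilf equivalent}, written $\pi\equiv\sigma$, if for every $n$ they are avoided by equally many inversion sequences of length $n$.

The patterns $\alpha\oplus\beta$ and $\alpha\ominus\beta$ both consist of a copy of $\alpha$ followed by a copy of $\beta$. In $\alpha\oplus\beta$ every letter of the first copy is smaller than every letter of the second, and in $\alpha\ominus\beta$ it is larger. For example, $0\ominus\iota_3=3012$ and $101\oplus0=1012$.

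The \emph{content} of a word $w$ is its multiset of letters. A \emph{record} of $w$ is an entry larger than all earlier entries. Knowing the positions and values of the records is the same as knowing the \emph{running maxima} $r_i=\max(w_1,\dots,w_i)$. The \emph{profile} of $w$ consists of its content and its running maxima.

For a sequence $s=(s_1,\dots,s_n)$ of positive integers, let $\I_s$ be the set of words $w_1\cdots w_n$ with $w_i<s_i$ for all $i$. These are the $s$-inversion sequences of Savage and Schuster \cite{SS}.

\begin{definition}
Patterns $\pi$ and $\sigma$ are \emph{finely Wilf equivalent} if they are avoided by equally many inversion sequences of each profile. They are \emph{uniformly equivalent}, written $\pi\approx\sigma$, if for every weakly increasing $s$ they are avoided by equally many words in $\I_s$ of each content.
\end{definition}

\begin{lemma}\label{lem:profile}
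We have $\pi\approx\sigma$ if and only if $\pi$ and $\sigma$ are avoided by equally many words of each profile. In particular, uniformly equivalent patterns are finely Wilf equivalent.
\end{lemma}
\begin{proof}
For weakly increasing $s$, a word lies in $\I_s$ exactly when its running maxima satisfy $r_i<s_i$ for all $i$. So the count for $s$ is a sum of counts for profiles. Conversely, taking $s_i=r_i+1$ recovers the count for $r$ by induction on $\sum_i r_i$. The last statement holds because the profile of a word determines whether it is an inversion sequence.
\end{proof}

Let $h$ be any sequence of positive integers. An occurrence of a pattern in a word $w\in\I_h$ is \emph{tight} if its largest letter is less than $h_i$ for every position $i$ that it uses.

\begin{definition}
Patterns $\alpha$ and $\beta$ are \emph{shape-equivalent} if, for every weakly increasing $h$ and every content, the number of words in $\I_h$ of that content with no tight occurrence of $\alpha$ equals the corresponding number for $\beta$.
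\end{definition}

When $h$ is weakly increasing, a word in $\I_h$ read backwards is a filling of a Ferrers shape with exactly one $1$ in each column. A tight occurrence is then a submatrix lying entirely inside the shape. Thus $\alpha$ and $\beta$ are shape-equivalent exactly when their reversals are \emph{shape-Wilf-equivalent for words} in the sense of \cite{GKZ}. We use the following result.

\begin{theorem}[{Krattenthaler \cite[proof of Theorem 13]{Kra}; see \cite{GKZ,JM} for this form}]\label{thm:kra}
For every $k\ge1$, the patterns $\iota_k$ and $\delta_k$ are shape-equivalent.
\end{theorem}

\section{Wilf equivalences of patterns of every length}\label{sec:equiv}

We begin with a product formula. Its factors are the counts of binary words found in \cite{HL}, and for monotone $h$ the resulting equivalence is due to Jel\'inek and Mansour \cite{JM}. We will need it for sequences $h$ that are not monotone.

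\begin{lemma}\label{lem:binary}
Let $h$ be any sequence of positive integers, and let $a+b\ge1$. The number of words in $\I_h$ of a given content with no tight occurrence of $1^a01^b$ depends on $a$ and $b$ only through $a+b$.
\end{lemma}
\begin{proof}
Let $c_v$ be the multiplicity of the letter $v$, and place the letters from the largest to the smallest. When we reach $v$, the number of unused positions $i$ with $h_i>v$ is
\[ n_v=|\{i: h_i>v\}|-\sum_{u>v}c_u, \]
whatever the earlier choices were. If $n_v<c_v$ for some $v$, there are no words to count. Otherwise $c_v$ of these positions receive $v$, and the rest will receive smaller letters.

A tight occurrence with largest letter $v$ arises exactly when one of these remaining $n_v-c_v$ positions has at least $a$ copies of $v$ to its left and at least $b$ to its right. The copies of $v$ determine $c_v+1$ gaps, and exactly $\min(c_v+1,a+b)$ of them may therefore contain such a position. The number of words is
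\[ \prod_v\binom{n_v-c_v+\min(c_v,a+b-1)}{n_v-c_v}. \qedhere \]
\end{proof}

\subsection{Wilf equivalences by decomposition}

Fix a pattern $\rho$. For a word $w$, let $g_i(w)$ be the largest $t$ such that $w_1\cdots w_{i-1}$ has an occurrence of $\rho$ with all letters at least $t$. Put $g_i(w)=0$ if there is no occurrence. The sequence $g(w)$ is weakly increasing. Call position $i$ \emph{low} if $w_i<g_i(w)$.

\begin{lemma}\label{lem:low}
Let $w'$ be obtained from $w$ by replacing the letter in each low position $i$ by any letter less than $g_i(w)$. Then $g(w')=g(w)$, and so $w'$ has the same low positions as $w$.
\end{lemma}
\begin{proof}
Suppose $g_i(w)=t>0$. Among the occurrences of $\rho$ in $w_1\cdots w_{i-1}$ with all letters at least $t$, take one that ends as early as possible. If it used a low position $j$, then $g_j(w)>w_j\ge t$ would give another such occurrence ending before $j$. So it survives in $w'$, and $g_i(w')\ge g_i(w)$.

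Conversely, consider an occurrence of $\rho$ in $w'_1\cdots w'_{i-1}$. If it uses no low position of $w$, it is also an occurrence in $w$. If it uses a low position $j$, its smallest letter is at most $w'_j<g_j(w)\le g_i(w)$. Hence $g_i(w')\le g_i(w)$.
\end{proof}

The next theorem is the analogue of \cite[Lemma 2.1]{JM} for $s$-inversion sequences.

\begin{theorem}\label{thm:skew}
If $\alpha$ and $\beta$ are shape-equivalent, then $\rho\ominus\alpha\approx\rho\ominus\beta$ for every pattern $\rho$.
\end{theorem}
\begin{proof}
Let $s$ be weakly increasing. Put two words of $\I_s$ in the same block if they have the same sequence $g$, the same low positions, and the same letters in all other positions. At a low position $i$ we have $g_i\le\max(w_1,\dots,w_{i-1})<s_i$. So by Lemma~\ref{lem:low}, restriction to the low positions is a bijection from a block to $\I_h$, where $h$ is the restriction of $g$. The sequence $h$ is weakly increasing.

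A word contains $\rho\ominus\alpha$ exactly when it has an occurrence of $\alpha$, starting at some position $i$, whose largest letter is less than $g_i$. Equivalently, its restriction to the low positions has a tight occurrence of $\alpha$. The same holds for $\beta$. Within a block, fixing the content of the word amounts to fixing the content of its restriction. So the counts agree in each block.
\end{proof}

\begin{corollary}\label{cor:conj}
We have $3012\approx3210\approx3201$.
\end{corollary}
\begin{proof}
Apply Theorems~\ref{thm:kra} and~\ref{thm:skew} to $3012=0\ominus\iota_3$ and $3210=0\ominus\delta_3$, and then to $3201=10\ominus\iota_2$ and $3210=10\ominus\delta_2$.
\end{proof}

This proves the conjecture of Hong and Li. We now place $\rho$ on the other side.

\begin{theorem}\label{thm:direct}
If $a+b=a'+b'$ and $a,a'\ge1$, then $1^a01^b\oplus\rho\approx1^{a'}01^{b'}\oplus\rho$, where $\rho$ is any pattern or is empty.
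\end{theorem}
\begin{proof}
Define $g_i$ and the low positions as before, but using the occurrences of $\rho$ to the right of position $i$. If $\rho$ is empty, put $g_i=\infty$. Now $g$ is weakly decreasing, and Lemma~\ref{lem:low} holds by reversal. Form blocks in $\I_s$ as in the previous proof. Restriction to the low positions is a bijection from a block to $\I_h$, where $h_i=\min(g_i,s_i)$.

A word contains $1^a01^b\oplus\rho$ exactly when it has an occurrence of $1^a01^b$ whose largest letter $v$ is less than $g_i$ at each of its positions $i$. Since $a\ge1$, the occurrence begins with $v$. As $s$ is weakly increasing, $v<s_i$ then holds automatically at each of its positions. So the condition is that the restriction has a tight occurrence of $1^a01^b$. The same holds for $a',b'$, and Lemma~\ref{lem:binary} shows that the counts agree in each block.
\end{proof}

\subsection{Wilf equivalences by removing zeros}

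The following refines a reduction from \cite{HL}.

\begin{theorem}\label{thm:zero}
If $\alpha\approx\beta$, then $0\oplus\alpha$ and $0\oplus\beta$ are finely Wilf equivalent.
\end{theorem}
\begin{proof}
An inversion sequence $e$ begins with $0$, so it contains $0\oplus\alpha$ exactly when its subsequence $e^+$ of positive entries contains $\alpha$. Fix the positions of the zeros. Then $e$ and $e^+$ determine each other, and so do their profiles. Now apply Lemma~\ref{lem:profile} and sum over the positions of the zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
Theorem~\ref{thm:skew} gives (a) by Theorem~\ref{thm:kra}, and it gives (b) by Lemma~\ref{lem:binary}. Part (c) is Theorem~\ref{thm:direct}. These equivalences are uniform, hence fine, and Theorem~\ref{thm:zero} gives (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
In the order listed, the classes in \eqref{eq:list} come from parts (a), (c), (b), (d), (d), (c), (a), and (a) of Theorem~\ref{thm:families}. The computer search in \cite{HL} shows that there are no other equivalences of length four. The eight classes contain $19$ patterns, so there are $75-19+8=64$ classes in all.
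\end{proof}

\begin{corollary}\label{cor:five}
The $541$ patterns of length five form at most $498$ Wilf classes.
\end{corollary}
\begin{proof}
There are $1$, $3$, and $13$ patterns of lengths one, two, and three. Consider the following three types of pattern:
\[ \rho\ominus\iota_k\ \ (k\ge2),\qquad \rho\ominus1^a01^b\ \ (b\ge1,\ a+b\ge2),\qquad 1^a01^b\oplus\rho\ \ (a,b\ge1), \]
where $\rho$ may be empty in the last type. They account for $17+9+8$ distinct patterns of length five and $4+2+3$ of length four. Each of the latter gives a further pattern $0\oplus\alpha$ of length five. Replacing $\iota_k$ by $\delta_k$, or $1^a01^b$ by $1^{a+b}0$, turns each of these $43$ patterns into an equivalent pattern that is not among the $43$.
\end{proof}

\section{Classification of patterns with distinct entries}\label{sec:converse}

Throughout this section, $\pi$ and $\sigma$ are permutations. If $\pi=\rho\ominus\iota_k$ with $k\ge2$ and $\rho$ nonempty, put $\pi^*=\rho\ominus\delta_k$. (The last letter of $\pi$ determines $k$.) Otherwise put $\pi^*=\pi$. Two permutations are joined by a chain of the equivalences in Theorem~\ref{thm:families}(a) exactly when they have the same normal form $\pi^*$. We will deduce Theorem~\ref{thm:converse} from the following statement.

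\begin{theorem}\label{thm:uniform}
We have $\pi\approx\sigma$ if and only if $\pi^*=\sigma^*$.
\end{theorem}

One direction follows from Theorems~\ref{thm:kra} and~\ref{thm:skew}. For the other, we make all but four or five letters very frequent. This reduces a pattern of any length to a few small counting problems.

We write $u\prec v$ if $u$ lies to the left of $v$ in the permutation under discussion, and \emph{between} always refers to position. For a set of values $x,y,\dots$, we write $\pi[x,y,\dots]$ for the pattern that they form in $\pi$.

\subsection{Inequivalences by abundant letters}

Let $\pi$ have length $d$. For $o\in[0,d]$, let $\pi^o$ be obtained from $\pi$ by adding $1$ to every value that is at least $o$. A word on the alphabet $[0,d]$ contains $\pi$ exactly when it has some $\pi^o$ as a subsequence.

Let $A=\{a_0<\dots<a_k\}\subseteq[0,d]$. The \emph{forbidden words} of $\pi$ on $A$ are the restrictions $\pi^o|_A$ for $o\in A$. Explicitly, the forbidden word for $o=a_j$ lists the letters of $A\setminus\{a_j\}$ in the order in which the corresponding values
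\begin{equation}\label{eq:roles}
a_0,\ \dots,\ a_{j-1},\ a_{j+1}-1,\ \dots,\ a_k-1
\end{equation}
appear in $\pi$. A word on $A$ is \emph{good} for $\pi$ if it has no forbidden word as a subsequence.

\begin{definition}
Permutations $\pi$ and $\sigma$ of the same length $d$ are \emph{compatible} if the following hold.
\begin{enumerate}
\item[(C1)] They have the same values as records, and every value lies on the same side of each record in both.
\item[(C2)] For every nonempty $A\subseteq[0,d]$, they have equally many good words on $A$ of each content.
\end{enumerate}
\end{definition}

Compatibility is an equivalence relation. By (C1), compatible permutations have the same first letter. Let $\pi\setminus0$ denote $\pi$ with its $0$ deleted. If $\pi$ and $\sigma$ are compatible, then so are the patterns of $\pi\setminus0$ and $\sigma\setminus0$. Indeed, deleting $0$ does not affect the other records, and (C2) for the shorter patterns is the case $0\notin A$ of (C2) for $\pi$ and $\sigma$.

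\begin{lemma}\label{lem:compatible}
Uniformly equivalent permutations are compatible.
\end{lemma}
\begin{proof}
Let $\pi\approx\sigma$. By Lemma~\ref{lem:profile}, the two patterns are contained in equally many words of each profile. Considering the shortest such words shows that they have the same length $d$. The only word of content $[0,d-1]$ containing $\pi$ is $\pi$ itself, so $\pi$ and $\sigma$ have the same records in the same positions.

Let $M$ be a record, in position $p$. Every value greater than $M$ lies to its right, so let $v<M$. Add a second copy of $v$ to the content. The words containing $\pi$ are now those obtained by inserting $v$ into $\pi$. Those in which the running maximum first reaches $M$ at position $p+1$ come from the $p$ slots to the left of $M$. They number $p-1$ if $v\prec M$, since two of the slots then give the same word, and they number $p$ otherwise. This proves (C1).

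For (C2), fix a content on $A$ and give each other letter of $[0,d]$ multiplicity $N$. Choose a word of the resulting content uniformly at random. It contains $\pi$ and $\sigma$ with the same probability, and its restriction to $A$ is uniformly distributed. The boundedly many entries from $A$ cut the word into gaps, including one at each end. With probability tending to $1$ as $N\to\infty$, every gap has every word of length $d$ on $[0,d]\setminus A$ as a subsequence. On that event, the word contains $\pi$ exactly when its restriction to $A$ has $\pi^o|_A$ as a subsequence for some $o\in[0,d]$.

The choices $o\notin A$ are redundant: if $o'$ is an element of $A$ nearest to $o$, then $\pi^{o'}|_A$ is $\pi^o|_A$ with the letter $o'$ deleted. So the probability of avoiding $\pi$ tends to the proportion of good words, and likewise for $\sigma$.
\end{proof}

We will mostly take $|A|=4$, use each letter once, and single out a letter $m\in A$ as the \emph{marker}. The forbidden word that omits $m$ is the \emph{triple}, and the other three forbidden words are \emph{marked}. There are four slots in which $m$ can be inserted into the triple. A slot is \emph{blocked} if the result has a marked word as a subsequence. The number of good arrangements of $A$ is then
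\begin{equation}\label{eq:slots}
\#\{\text{arrangements with no marked subsequence}\}-4+\#\{\text{blocked slots}\}.
\end{equation}
In particular, compatible permutations with the same marked words have the same number of blocked slots.

Let $2\le c<z\le d-1$. Call the pair $(c,z)$ \emph{admissible} for $\pi$ if neither $0$ nor $z$ lies between $1$ and $c-1$. This is automatic when $c=2$. Call an admissible pair \emph{active} if $0$ lies between $c$ and $z$, while $1$ does not lie between $0$ and $c$.

\begin{lemma}\label{lem:active}
Let $\pi$ and $\sigma$ be compatible, and let $(c,z)$ be admissible for both.
\begin{enumerate}
\item[(a)] The pair $(c,z)$ is active in both or in neither.
\item[(b)] We cannot have both $z\prec0\prec c\prec1$ in $\pi$ and $z\prec1\prec0\prec c$ in $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $A=\{0,1,c,m\}$ with marker $m=z+1$. By \eqref{eq:roles}, the triple lists $0,1,c$ in their order in $\pi$. The marked words have the patterns $\pi[0,1,z]$, $\pi[0,c-1,z]$, and $\pi[0,c-1,z]$, which coincide by admissibility.

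(a) We show that there are $13$ good arrangements if $(c,z)$ is active and $14$ otherwise. This claim is invariant under reversing $\pi$, so assume $0\prec1$. The marked words are then $mxy$, or $xmy$, or $xym$, taken over all $x<y$ in $\{0,1,c\}$, according as $z\prec0$, or $0\prec z\prec1$, or $1\prec z$. Sort the arrangements with no marked subsequence by the position of $m$. They number $1+3+6+6$, or $6+2+2+6$, or $6+6+3+1$, which is $16$ in each case. The numbers of blocked slots are as follows.
\[
\begin{array}{c|ccc}
\text{triple} & z\prec0 & 0\prec z\prec1 & 1\prec z\\ \hline
0\,1\,c & 2&2&2\\
0\,c\,1 & 1&2&2\\
c\,0\,1 & 2&1&1
\end{array}
\]
The entries equal to $1$ are exactly the active cases, so \eqref{eq:slots} proves the claim.

(b) Use the content $\{0,1,1,c,m\}$. A word has no marked subsequence for $\pi$ exactly when its part after $m$ is weakly decreasing. For $\sigma$, that part must be weakly increasing. Reversing the part after $m$ shows that these two conditions hold for equally many words. It remains to discard the words that have the triple as a subsequence.

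For $\pi$, these arise by inserting $m$ into $10c1$, $01c1$, or $0c11$ with a weakly decreasing part after it. This can be done in $3+3+4=10$ ways. For $\sigma$, they arise by inserting $m$ into $110c$, $101c$, or $10c1$ with a weakly increasing part after it. This can be done in $3+4+2=9$ ways, contradicting (C2).
\end{proof}

One configuration needs five letters. The inequality in the next proof adapts B\'ona's comparison of $1324$ with $1234$ \cite{Bona}.

\begin{lemma}\label{lem:five}
Let $\pi$ and $\sigma$ be compatible, and let $3\le y\le d-1$. Suppose that
\[ \pi[0,1,2,y]=\pi[0,1,y-1,y]=3120,\qquad \sigma[0,1,2,y]=\sigma[0,1,y-1,y]=\tau. \]
Then $\tau\notin\{3012,\,0123,\,1230\}$.
\end{lemma}
\begin{proof}
Take $A=\{0,1,2,y,y+1\}$. By \eqref{eq:roles}, all five forbidden words have pattern $3120$ for $\pi$ and pattern $\tau$ for $\sigma$. Let $W(\alpha)$ count the words of content $\{0,1,1,2,3,3,4\}$ that avoid $\alpha$. Relabelling $A$, we get $W(3120)=W(\tau)$ from (C2).

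We have $W(3012)=W(3210)$ by Corollary~\ref{cor:conj}, and $W(0123)=W(3210)$ by reversal. Reversal followed by $x\mapsto4-x$ gives $W(1230)=W(3012)$. So it suffices to prove $W(3120)>W(3210)$.

For a word $w$, put $u_i=\max_{j<i}w_j$ and $\ell_i=\min_{j>i}w_j$. Both are weakly increasing in $i$. Call an interior position $i$ \emph{middle} if $\ell_i<w_i<u_i$. Rearranging the middle entries subject to these inequalities changes neither $u$, nor $\ell$, nor the set of middle positions. Such rearrangements therefore partition our words into blocks.

If $i<j$ are middle and $w_i>w_j$, then $u_iw_iw_j\ell_j$ is an occurrence of $3210$. So a $3210$-avoider has weakly increasing middle entries, and each block contains at most one such word.

An occurrence of $3120$ gives middle positions $i<j$ with $\ell_j<w_i<w_j<u_i$. Swapping $w_i$ and $w_j$ then gives a lexicographically larger word in the same block. So the largest word of each block avoids $3120$. Finally, $3143021$ and $3241031$ lie in the same block, with middle positions $2,4,6$, and both avoid $3120$. The inequality is therefore strict.
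\end{proof}

\subsection{Classification by induction}

We first treat two permutations that differ only in the position of $0$.

\begin{lemma}\label{lem:same}
If $\pi$ and $\sigma$ are compatible and $\pi\setminus0=\sigma\setminus0$, then $\pi^*=\sigma^*$.
\end{lemma}
\begin{proof}
Assume $\pi\ne\sigma$. After interchanging them if necessary, write
\[ \pi=L\,0\,V\,R,\qquad \sigma=L\,V\,0\,R, \]
with $V$ nonempty. By (C1), no value in $V$ is a record. So $L$ is nonempty, and $M=\max L$ exceeds every value in $V$.

\emph{Step 1: $1\in V$.} Suppose that $v=\min V\ge2$. For $1\le b<v$, take $A=\{0,b,v,m\}$ with marker $m=M+1$. The marked words arrange
\[ (0,b,m)\text{ as }(0,b,M),\qquad (0,v,m)\text{ as }(0,v-1,M),\qquad (b,v,m)\text{ as }(b-1,v-1,M). \]
None of the values on the right of ``as'' lies in $V$, so $\pi$ and $\sigma$ have the same marked words. We choose $b$ so that they have different numbers of blocked slots.

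If $v-1\in L$, take the least $b$ such that all of $b,\dots,v-1$ lie in $L$. The triples are $b\,0\,v$ for $\pi$ and $b\,v\,0$ for $\sigma$. Since $b-1$ is $0$ or lies in $R$, the third marked word has $v$ before $b$, and it blocks nothing. The first marked word is $mb0$ or $bm0$, and the second is $mv0$ or $vm0$. In all four cases they block exactly one slot of $b\,0\,v$ and at least two slots of $b\,v\,0$.

If $v-1\in R$, take the least $b$ such that all of $b,\dots,v-1$ lie in $R$. The triples are $0\,v\,b$ and $v\,0\,b$. Since $b-1$ is $0$ or lies in $L$, the third marked word has $b$ before $v$, and it blocks nothing. The other two are $m0b$ and $m0v$. They block one slot of $0\,v\,b$ and two slots of $v\,0\,b$. In both cases \eqref{eq:slots} contradicts (C2).

Let $y$ be the least positive value not in $V$, so that $2\le y\le M$.

\emph{Step 2: $y\in L$.} If $y\in R$, then $y<M$, and $(y,M)$ is admissible for both permutations. It is inactive in $\pi$, where $0\prec1\prec y$. It is active in $\sigma$, where $M\prec1\prec0\prec y$. This contradicts Lemma~\ref{lem:active}(a).

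\emph{Step 3: $y=2$.} Suppose $y\ge3$, and let $2\le c<y$. The pair $(c,y)$ is admissible for both permutations. It is inactive in $\sigma$, where $c$ and $y$ both precede $0$, so it is inactive in $\pi$. Since $y\prec0\prec c$ in $\pi$, this forces $1\prec c$. Taking $c=2$ and $c=y-1$ gives
\[ \pi[0,1,2,y]=\pi[0,1,y-1,y]=3012,\qquad \sigma[0,1,2,y]=\sigma[0,1,y-1,y]=3120. \]
This contradicts Lemma~\ref{lem:five}, applied with $\pi$ and $\sigma$ interchanged.

\emph{Step 4: every $z\ge3$ lies in $L$.} The pair $(2,z)$ is inactive in $\sigma$, where $2\prec1\prec0$, so it is inactive in $\pi$. Since $2\prec0\prec1$ in $\pi$, this forces $z\prec0$.

Thus $\pi=L\,01$ and $\sigma=L\,10$, and so $\pi^*=\sigma^*$.
\end{proof}

Next we treat the case in which deleting $0$ leaves different permutations with the same normal form.

\begin{lemma}\label{lem:different}
Let $\pi$ and $\sigma$ be compatible. Suppose that
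\[ \pi\setminus0=P\;j\,(j-1)\cdots(i+1)\;1\,2\cdots i,\qquad \sigma\setminus0=P\;1\,2\cdots j, \]
where $1\le i<j$ and $P$ is a nonempty arrangement of $[j+1,d-1]$. Then $\pi^*=P\,j\cdots1\,0$.
\end{lemma}
\begin{proof}
Let $f$ be the common first letter of $\pi$ and $\sigma$. Suppose $f=0$, and take $A=\{0,j,j+1,j+2\}$ with marker $0$. For both permutations, the marked words are the words $0yx$ with $x<y$ in $\{j,j+1,j+2\}$. The triple is $(j+2)(j+1)j$ for $\pi$, with two blocked slots. It is $(j+2)j(j+1)$ for $\sigma$, with one blocked slot. This contradicts (C2), so $f$ is the first letter of $P$.

The values $1,\dots,i$ appear in increasing order in both permutations. Let $p$ and $q$ be the numbers of them that precede $0$ in $\pi$ and in $\sigma$, respectively. We claim that $p,q\in\{0,i\}$.

If not, the least positive member $r$ of $\{p,q\}$ satisfies $r<i$. The pair $(r+1,f)$ is admissible for both permutations. It is active in $\pi$ exactly when $p=r$, and in $\sigma$ exactly when $q=r$. So $p=q=r$ by Lemma~\ref{lem:active}(a). Now $(r+1,i+1)$ is admissible for both. It is active in $\pi$, where $i+1\prec1\prec0\prec r+1$, and inactive in $\sigma$, where $0\prec r+1\prec i+1$. This contradiction proves the claim.

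\emph{Case $p=0$.} By the claim, $(i+1,f)$ is admissible for both permutations. Suppose that $0\prec i+1$ in $\pi$. Then $f\prec0\prec i+1\prec1$ in $\pi$, so the pair is active in $\pi$ and hence in $\sigma$. As $1\prec i+1$ in $\sigma$, this forces $f\prec1\prec0\prec i+1$ in $\sigma$, contradicting Lemma~\ref{lem:active}(b). Therefore $\pi=P\,j\cdots(i+1)\,0\,1\cdots i$, which has the stated normal form.

\emph{Case $p=i$.} Here $0$ is the last letter of $\pi$. If $i=1$, then $\pi=P\,j\cdots1\,0$ and we are done. Suppose $i\ge2$. Then $\pi[0,1,2,i+1]=\pi[0,1,i,i+1]=3120$. The two corresponding patterns in $\sigma$ also coincide. They equal $0123$ if $q=0$, and they equal $1230$ or $1203$ if $q=i$. Lemma~\ref{lem:five} excludes $0123$ and $1230$. In the remaining case, $(2,i+1)$ is active in $\sigma$ and inactive in $\pi$, contradicting Lemma~\ref{lem:active}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
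By Lemma~\ref{lem:compatible}, it suffices to show that compatible permutations have the same normal form. We use induction on their length $d$, the case $d=1$ being trivial. By the inductive hypothesis, the patterns of $\pi\setminus0$ and $\sigma\setminus0$ have the same normal form. If they are equal, Lemma~\ref{lem:same} applies.

Otherwise, they are obtained from their normal form by reversing final decreasing blocks of two different lengths $i<j$, where length $1$ means that nothing is changed. After interchanging $\pi$ and $\sigma$ if necessary, we are in the situation of Lemma~\ref{lem:different}. So $\pi'=P\,0\,1\cdots j$ has the same normal form as $\pi$. Then $\pi'\approx\pi$, and hence $\pi'$ is compatible with $\sigma$. Since $\pi'\setminus0=\sigma\setminus0$, Lemma~\ref{lem:same} gives $\sigma^*=(\pi')^*=\pi^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
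One direction is Theorem~\ref{thm:families}. For the other, let $\pi$ and $\sigma$ be finely Wilf equivalent. Put $\pi^\circ=\alpha$ if $\pi=0\oplus\alpha$, and $\pi^\circ=\pi$ if $\pi$ does not begin with $0$. Define $\sigma^\circ$ in the same way.

Let $w$ be a word with positive letters, and let $N$ exceed all its letters. Then $0^Nw$ is an inversion sequence, and it contains $\pi$ exactly when $w$ contains $\pi^\circ$. The inversion sequences with the profile of $0^Nw$ are precisely the words $0^Nw'$ in which $w'$ has the profile of $w$. Adding $1$ to all letters does not affect avoidance, so Lemma~\ref{lem:profile} gives $\pi^\circ\approx\sigma^\circ$. By Theorem~\ref{thm:uniform}, these two permutations have the same normal form.

It remains to exclude the possibility that exactly one of the patterns, say $\pi$, begins with $0$. In that case $\pi$ is one letter longer than $\sigma$. For large $N$, the inversion sequence $0^N\sigma$ contains $\sigma$, but every word of the same content has too few distinct letters to contain $\pi$. This contradicts fine equivalence.

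Each class therefore has exactly one member that is not of the form $\rho\ominus\iota_k$ or $0\oplus(\rho\ominus\iota_k)$ with $k\ge2$ and $\rho$ nonempty. Among the permutations of length $d$, there are $\sum_{r=1}^{d-2}r!$ of the first form and $\sum_{r=1}^{d-3}r!$ of the second. This gives the stated number of classes.
\end{proof}

\begin{corollary}\label{cor:shape}
Two permutations are shape-Wilf-equivalent for words, in the sense of \cite{GKZ}, if and only if they are joined by a chain of replacements $\iota_k\oplus\gamma\leftrightarrow\delta_k\oplus\gamma$, where $\gamma$ may be empty.
\end{corollary}
\begin{proof}
These replacements are shape-Wilf-equivalences for words by \cite[Fact 2.2]{JM}. Conversely, let $\alpha$ and $\beta$ be the reversals of two such equivalent permutations. Then $\alpha$ and $\beta$ are shape-equivalent, so $0\ominus\alpha\approx0\ominus\beta$ by Theorem~\ref{thm:skew}. Theorem~\ref{thm:uniform} gives $(0\ominus\alpha)^*=(0\ominus\beta)^*$. Deleting the first letter and reversing yields the required chain.
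\end{proof}

We leave the full converse of Theorem~\ref{thm:families} open. Length two must be excluded, since $00\equiv01$.

\begin{question}
Does every Wilf equivalence between patterns of length at least three follow from Theorem~\ref{thm:families}? In particular, is the bound $498$ in Corollary~\ref{cor:five} exact?
\end{question}

The answer to the first question is yes for length three by \cite{CMSW}, for length four by Theorem~\ref{thm:four}, and for fine equivalences between patterns with distinct entries by Theorem~\ref{thm:converse}.

\begin{thebibliography}{99}

\bibitem{BW} E. Babson and J. West, The permutations $123p_4\cdots p_m$ and $321p_4\cdots p_m$ are Wilf-equivalent, \emph{Graphs Combin.} 16 (2000), 373--380.

\bibitem{BWX} J. Backelin, J. West, and G. Xin, Wilf-equivalence for singleton classes, \emph{Adv. in Appl. Math.} 38 (2007), 133--148.

\bibitem{Bona} M. B\'ona, Permutations avoiding certain patterns: the case of length 4 and some generalizations, \emph{Discrete Math.} 175 (1997), 55--67.

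\bibitem{CJM} D. Callan, V. Jel\'inek, and T. Mansour, Inversion sequences avoiding a triple of patterns of 3 letters, \emph{Electron. J. Combin.} 30(3) (2023), P3.19.

\bibitem{CFL} S. Chern, S. Fu, and Z. Lin, Burstein's permutation conjecture, Hong and Li's inversion sequence conjecture and restricted Eulerian distributions, \emph{Proc. Edinb. Math. Soc.} 66 (2023).

\bibitem{CMSW} S. Corteel, M. A. Martinez, C. D. Savage, and M. Weselcouch, Patterns in inversion sequences I, \emph{Discrete Math. Theor. Comput. Sci.} 18(2) (2016).

\bibitem{GKZ} T. Guo, C. Krattenthaler, and Y. Zhang, On (shape-)Wilf-equivalence for words, \emph{Adv. in Appl. Math.} 100 (2018); arXiv:1802.09856.

\bibitem{HL} L. Hong and R. Li, Length-four pattern avoidance in inversion sequences, \emph{Electron. J. Combin.} 29(4) (2022), P4.37; arXiv:2112.15081.

\bibitem{JM} V. Jel\'inek and T. Mansour, Wilf-equivalence on $k$-ary words, compositions, and parking functions, \emph{Electron. J. Combin.} 16(1) (2009), R58.

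\bibitem{Kra} C. Krattenthaler, Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes, \emph{Adv. in Appl. Math.} 37 (2006), 404--431.

\bibitem{Man} T. Mansour, Generating trees for 0021-avoiding inversion sequences and a conjecture of Hong and Li, \emph{Discrete Math. Lett.} 12 (2023).

\bibitem{MS} T. Mansour and M. Shattuck, Pattern avoidance in inversion sequences, \emph{Pure Math. Appl.} 25 (2015), 157--176.

\bibitem{SS} C. D. Savage and M. J. Schuster, Ehrhart series of lecture hall polytopes and Eulerian polynomials for inversion sequences, \emph{J. Combin. Theory Ser. A} 119 (2012), 850--870.

\bibitem{SW} Z. Stankova and J. West, A new class of Wilf-equivalent permutations, \emph{J. Algebraic Combin.} 15 (2002), 271--290.

\bibitem{Tes} B. Testart, On minimal pattern-containing inversion sequences, arXiv:2602.12130 (2026).

\bibitem{YL} C. Yan and Z. Lin, Inversion sequences avoiding pairs of patterns, \emph{Discrete Math. Theor. Comput. Sci.} 22(1) (2020), \#23.

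\end{thebibliography}

\end{document}
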